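\documentclass{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}

\newcommand{\hh}{{\mathbb{H}}}
\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\cc}{{\mathbb{C}}}
\newcommand{\s}{{\mathbb{S}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\bf The Jacobian theorem for regular quaternionic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an entire regular function of a quaternionic variable whose Jacobian determinant does not vanish outside a compact set is either affine or an exponential. We also prove a finite version of this rigidity: if $q+q^2a_2+q^3a_3+\dots$ has non-vanishing Jacobian in the unit ball, then $a_3-a_2^2$ lies in a universal paraboloid with vertex $-1$. Both statements are false for holomorphic functions of a complex variable. The proofs rest on a minimal surface in hyperbolic $8$-space, attached to every locally invertible regular function.
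\end{abstract}

\section{Introduction}

Let $\hh$ be the algebra of quaternions, with Euclidean product $v\cdot w=\re(v\bar w)$. Let $\s=\{I\in\hh:I^2=-1\}$, and put $L_I=\rr+I\rr$ for $I\in\s$. Following Gentili and Struppa \cite{advances}, a function on $B(0,R)=\{q\in\hh:|q|<R\}$ is called (slice) \emph{regular} if its restriction to every plane $L_I$ is annihilated by $\partial/\partial x+I\,\partial/\partial y$. The regular functions are exactly the convergent series
$$f(q)=\sum_{n\geq0}q^na_n,\qquad a_n\in\hh,$$
and $f$ is \emph{entire} if $R=\infty$.

Gentili and Stoppato \cite{open} proved that a non-constant regular function is open away from the closure of the union of the spheres $x+y\s$, $y>0$, on which it is constant. The finer mapping properties of $f$ depend on the \emph{singular set}
$$N_f=\{q:\det df_q=0\},$$
where $df_q$ is the real differential. Gentili, Salamon and Stoppato \cite{twistor} used the open mapping theorem to show that $N_f$ has empty interior. They also showed that $N_f$ is empty when $f$ is injective (see \cite{altavilla} for more general domains), and that $f$ then induces an orthogonal complex structure on the image of the non-real points. Ghiloni and Perotti \cite{gp} proved that $\det df\geq0$ and that $N_f$ is precisely the set where $f$ fails to be a local homeomorphism.

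These results describe the singular set, but they do not tell us when it can be avoided. In the complex plane it can be avoided with great freedom: any primitive of $e^g$, with $g$ entire, is a local homeomorphism. We show that over $\hh$ there are only two families of examples. By an \emph{exponential} we mean a function
\begin{equation}\label{exp}
f(q)=w_0+\cos(\lambda q)\,w_1+\sin(\lambda q)\,w_2,
\end{equation}
where $\lambda>0$, $w_j\in\hh$, $|w_1|=|w_2|\neq0$ and $w_1\cdot w_2=0$. The model is $\sum q^ni^n/n!$.

\begin{theorem}[Jacobian Theorem]\label{main}
For an entire regular function $f$ the following are equivalent:
\begin{itemize}
\item[\textnormal{i)}] $N_f$ is bounded;
\item[\textnormal{ii)}] $N_f$ is empty, that is, $f$ is a local homeomorphism;
\item[\textnormal{iii)}] $f(q)=a_0+qa_1$ with $a_1\neq0$, or $f$ is an exponential.
\end{itemize}
\end{theorem}

\begin{corollary}\label{constant}
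An entire regular function whose Jacobian determinant is bounded away from zero outside a compact set is affine. In particular, so is one whose Jacobian determinant is a non-zero constant.
\end{corollary}

No growth condition is assumed. The implication from ii) to iii) is easy in two special cases. A non-constant polynomial is proper, so a covering argument applies. If $f$ has real coefficients, then $f$ or $-f$ restricts to an entire function preserving the upper half-plane, and such a function is affine. Neither argument extends to general $f$. The closest result outside the theory is Zorich's theorem \cite{zorich}, according to which a locally injective quasiregular self-map of $\rr^n$, $n\geq3$, is a homeomorphism. It does not apply here, because regular functions need not have bounded distortion.

Picard's theorem has a finite form, due to Landau, in terms of Taylor coefficients. Our second result plays the same role for locally invertible regular functions.

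\begin{theorem}[Coefficient Inequality]\label{coefficient}
There is an absolute constant $C$ with the following property. If $f(q)=q+q^2a_2+q^3a_3+\dots$ is regular on $B(0,1)$ and $N_f=\emptyset$, then $A=a_3-a_2^2$ satisfies
$$|\im A|^2\leq C\,(1+\re A).$$
\end{theorem}

The vertex $A=-1$ is attained and the exponent $2$ cannot be increased (example \ref{sharp}). We do not determine the best value of $C$.

\begin{corollary}\label{landau}
For each $A\in\hh\setminus[0,+\infty)$ there is a finite radius $R(A)$ such that every regular function $q+q^2a_2+q^3a_3+\dots$ on $B(0,R(A))$ with $a_3-a_2^2=A$ has a singular point. No such radius exists for $A\in[0,+\infty)$.
\end{corollary}

For holomorphic functions on the disc, injectivity gives the classical bound $|a_3-a_2^2|\leq1$, while local injectivity gives no restriction. The quaternionic coefficient and distortion theorems of \cite{ggs,renwang,xuren} assume global conditions, such as starlikeness or injectivity on a preserved plane $L_I$. The hypothesis of theorem \ref{coefficient} is purely local.

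The proofs begin with a holomorphic curve in a quadric, which is essentially the twistor transform of \cite{twistor}. We observe that, when $N_f=\emptyset$, this curve and its parallel normal fields determine a minimal surface in hyperbolic $8$-space. The construction is modelled on Calabi's description of minimal spheres \cite{calabi}, and the resulting Schwarz lemma is of the kind found by Griffiths and Schmid \cite{gs} for period domains. It controls two holomorphic invariants of the curve $f(\rr)$: Ahlfors' Schwarzian derivative \cite{ahlfors2}, and an invariant which vanishes only for circles and lines. Both theorems follow from this control.

\section{Preliminary results}

We write $\iota$ for the imaginary unit of $\cc$, to keep it distinct from the quaternionic units. We put $z=x+\iota y$, $\cc^\pm=\{\pm y>0\}$, $\partial=\partial/\partial z$ and $\Delta=4\partial\bar\partial$. The product $v\cdot w$ is extended complex bilinearly to $\hh\otimes\cc=\cc^4$.

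The \emph{stem} of $f(q)=\sum q^na_n$ is the holomorphic map $F(z)=\sum z^na_n$, with values in $\cc^4$. If $F(z)=b+\iota c$ with $b,c\in\hh$, then
$$f(x+yI)=b+Ic\qquad(I\in\s),$$
as in \cite[theorem 5.1]{open}. For $w\in\hh$ let $Q_w=(F-w)\cdot(F-w)$. The next lemma is a form of the known descriptions of $N_f$ in \cite{twistor,gp}.

\begin{lem}\label{jacobian}
Let $y>0$. Then $Q_w(z)=0$ if and only if $w\in f(x+y\s)$. For $q=x+yI$ and $f'=\partial f/\partial x$,
$$y^2|\det df_q|=(f'(q)\cdot c)^2+(f'(q)\cdot Ic)^2=\tfrac14|Q'_{f(q)}(z)|^2 .$$
A real point $x$ is singular if and only if $F'(x)=0$.
\end{lem}

\begin{proof}
The equation $Q_w(z)=0$ means that $|w-b|=|c|$ and $(w-b)\cdot c=0$, that is, $w\in b+\s c$.

For $u\in L_I$ and $v\in L_I^\perp$ we have $df_q(u+v)=uf'(q)+vc/y$. If $c=0$ all three expressions vanish. Otherwise $df_q$ maps $L_I^\perp$ onto $L_I^\perp c$ by a similarity of ratio $|c|/y$. Left multiplication by $I$ preserves $L_Ic$ and $L_I^\perp c$. Hence the induced map $L_I\to L_Ic$ multiplies lengths by the length of the projection of $f'(q)$ on $L_Ic$. This gives the first equality. If $F'(z)=b'+\iota c'$, then $f'(q)=b'+Ic'$ and
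$$\tfrac12Q'_{f(q)}(z)=(\iota c-Ic)\cdot(b'+\iota c')=-f'(q)\cdot Ic+\iota\,f'(q)\cdot c,$$
which gives the second. Finally, $df_x(v)=vF'(x)$ at a real point.
\end{proof}

Consider a real vector space with a symmetric form $\la\,,\ra$ of signature $(n,1)$. A real vector $\ell\neq0$ is \emph{causal} if $\la\ell,\ell\ra\leq0$. We extend the form bilinearly to the complexification, where we also use the indefinite Hermitian form
$$(v,w)=\la v,\bar w\ra .$$

\begin{lem}\label{lorentz}
\textnormal{i)} If $\la v,v\ra=0$, then $(v,v)=2\la\re v,\re v\ra\geq0$, with equality only if $v$ is a complex multiple of a real null vector.

\textnormal{ii)} Every positive semidefinite real subspace is orthogonal to some causal vector.
\end{lem}

\begin{proof}
In i), $\re v$ and $\im v$ are orthogonal and have the same square, and two orthogonal causal vectors are null and proportional. In ii), take a null vector of the subspace if there is one. If there is none, the orthogonal complement contains a timelike vector.
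\end{proof}

If $v(z)$ is holomorphic with values in a Hermitian space of any signature, $(v,v)>0$, and $v'_\perp$ is the component of $v'$ orthogonal to $v$, then direct differentiation gives
\begin{equation}\label{plucker}
\partial\bar\partial\log(v,v)=\frac{(v'_\perp,v'_\perp)}{(v,v)} .
\end{equation}

We denote by $\rho$ the distance of the metric $|dz|/y$ on $\cc^+$. Ahlfors' lemma \cite{ahlfors1} states that a smooth function $\mu>0$ on $\cc^+$ with $\Delta\log\mu\geq\mu^2$ satisfies $\mu\leq1/y$. For standard facts on subharmonic functions we refer to \cite{ransford}. We will carry estimates across the real axis by the following simple case of a theorem of Domar \cite{domar}.

\begin{lem}\label{domar}
Let $m>0$, and let $u\geq0$ be continuous on the disc $|z-z_0|\leq r$ and subharmonic inside it. If $u\leq B(r/|y|)^m$ for $y\neq0$, then $u(z_0)\leq C_mB$.
\end{lem}

\begin{proof}
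Assume $r=B=1$ and $u(z_0)>0$. Let $d(z)=1-|z-z_0|$, and let $z_1$ maximize $d^mu$. Define $\varepsilon$ by $(1-\varepsilon)^{-m}=2$. On the disc of centre $z_1$ and radius $t=\varepsilon d(z_1)$ we have $u\leq2u(z_1)$, and the strip $|y|<t/8$ covers less than a quarter of this disc. The mean value inequality gives $u(z_1)\leq u(z_1)/2+(8/t)^m$. Thus $u(z_0)\leq d(z_1)^mu(z_1)\leq2(8/\varepsilon)^m$.
\end{proof}

\section{The associated curve}

Let $V=\rr\times\hh\times\rr$, with the form of signature $(5,1)$
$$\la(t_1,v,t_2),(t_1',v',t_2')\ra=v\cdot v'-\tfrac12(t_1t_2'+t_1't_2).$$
For $w\in\cc^4$ put $\widehat w=(1,w,w\cdot w)$, and let $o=(0,0,-2)$. Then
$$\la\widehat v,\widehat w\ra=-\tfrac12(v-w)\cdot(v-w),\qquad\la\widehat w,o\ra=1 .$$
The real null vectors are the multiples of $o$ and of the vectors $\widehat w$, $w\in\hh$. From now on $\Omega=\cc^+\cup\Gamma\cup\cc^-$, where $\Gamma$ is a non-empty open subset of $\rr$.

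\begin{definition}
A \textnormal{normalized curve} on $\Omega$ is a holomorphic map $\Phi:\Omega\to V\otimes\cc$ such that
$$\Phi(\bar z)=\overline{\Phi(z)},\qquad\la\Phi,\Phi\ra=0,\qquad\la\Phi',\Phi'\ra=1 .$$
It is \textnormal{admissible} if, for every $z\in\cc^+$, no causal vector is orthogonal to both $\Phi(z)$ and $\Phi'(z)$.
\end{definition}

\begin{prop}\label{associated}
Let $f$ be regular on $B(0,R)$, $R\leq\infty$, with stem $F$. Let $\xi:\Omega\to\{|\xi|<R\}$ be an injective holomorphic map which commutes with conjugation and maps $\cc^+$ into $\cc^+$. Suppose that $N_f$ does not meet $\re\xi(z)+\im\xi(z)\,\s$ for any $z\in\Omega$, and put $E=F\circ\xi$. Then $E'\cdot E'$ has a zero-free holomorphic square root $s$, real on $\Gamma$, and $\Phi=\widehat E/s$ is an admissible curve. Moreover
\begin{equation}\label{euclid}
\la\Phi,o\ra=1/s,\qquad(\Phi,\Phi)=2|\im E|^2/|s|^2 .
\end{equation}
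\end{prop}

\begin{proof}
Fix $z\in\cc^+$. The real vectors orthogonal to $\widehat E(z)$ and $\widehat E'(z)$ form a subspace of dimension at least $6-4=2$. If it contained a causal vector, it would therefore contain a non-zero null vector. That vector is not a multiple of $o$, so we may take it to be $\widehat w$. Then $Q_w$ and $Q_w'$ vanish at $\xi(z)$, and lemma \ref{jacobian} contradicts the hypothesis.

If $E'\cdot E'=\la\widehat E',\widehat E'\ra$ vanished at $z$, then $\widehat E(z)$ and $\widehat E'(z)$ would span a totally isotropic space. By lemma \ref{lorentz} it would be orthogonal to a causal vector, which we have excluded. On $\Gamma$ we have $E'\cdot E'>0$. So we can choose $s$ on $\cc^+\cup\Gamma$ and extend it by reflection. The remaining assertions follow from the definitions.
\end{proof}

The dimension count at the beginning of this proof is the step which fails for functions of a complex variable.

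Let $\Phi$ be a normalized curve. Differentiation gives $\la\Phi,\Phi'\ra=\la\Phi',\Phi''\ra=0$ and $\la\Phi,\Phi''\ra=-1$. Hence $\Phi,\Phi',\Phi''$ have Gram determinant $-1$. Their orthogonal complement, the \emph{normal space}, is non-degenerate and of dimension $3$. At points of $\Gamma$ it is the complexification of a positive definite real space. We define
\begin{equation}\label{invariants}
S=\tfrac12\la\Phi'',\Phi''\ra,\qquad\sigma=\Phi'''+2S\Phi'+S'\Phi .
\end{equation}
The products of $\Phi'''$ with $\Phi,\Phi',\Phi''$ are $0,-2S,S'$, so $\sigma$ is the normal component of $\Phi'''$.

Consider the linear equation $n'=\la n,\sigma\ra\Phi$. For any solution, the products of $n$ with $\Phi,\Phi',\Phi''$ satisfy a homogeneous linear system. Thus a solution which is normal at one point is normal everywhere, and the product of two such solutions is constant. It follows that any complex orthonormal basis of one normal space extends, on $\cc^+$ or on any simply connected subdomain, to holomorphic normal fields $n_1,n_2,n_3$ with
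$$\la n_j,n_k\ra=\delta_{jk},\qquad n_j'=\sigma_j\Phi,\qquad\sigma=\sum\sigma_jn_j .$$
We call such a triple a \emph{frame}.

\begin{lem}\label{reading}
Let $\ell\in V\otimes\cc$ be a constant null vector. Where $k=\la\Phi,\ell\ra\neq0$, put $u=k'/k$, $\kappa_j=\la n_j,\ell\ra/k$ and $K=\sum\kappa_j^2$. Then
$$\sigma_j=\kappa_j'+u\kappa_j,\qquad S=-u'-\tfrac12u^2+\tfrac12K .$$
\end{lem}

\begin{proof}
The first formula says that $(k\kappa_j)'=\sigma_jk$. The vector $-\Phi''-S\Phi$ is null, is orthogonal to $\Phi'$ and to the $n_j$, and has product $1$ with $\Phi$. Therefore
$$0=\la\ell,\ell\ra=2k(-k''-Sk)+k'^2+k^2K,$$
which is the second formula.
\end{proof}

Under a change of parameter $\xi(z)$, a normalized curve $\Phi$ becomes $(\Phi\circ\xi)/\xi'$ and a frame $n_j$ becomes $n_j\circ\xi$. Hence
\begin{equation}\label{weights}
\la\sigma,\sigma\ra\,dz^4\quad\text{and}\quad K\,dz^2\quad\text{do not depend on the parameter.}
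\end{equation}

\begin{lem}\label{origin}
Let $0\in\Gamma$, and let $\Phi=\widehat E/s$, where $E(z)=z+z^2b_2+z^3b_3+\dots$ and $s^2=E'\cdot E'$. Then
$$S(0)=6\re(b_3-b_2^2),\qquad\la\sigma,\sigma\ra(0)=36\,|\im(b_3-b_2^2)|^2 .$$
\end{lem}

\begin{proof}
We may assume $s(0)=1$. Put $t=\re b_2$. The derivatives of $\widehat E$ at $0$, of orders $0$ to $3$, are $(1,0,0)$, $(0,1,0)$, $(0,2b_2,2)$ and $(0,6b_3,12t)$. The real normal vectors at $0$ are thus $n=(2v\cdot b_2,v,0)$ with $\re v=0$, and
$$\la n,\sigma\ra=6v\cdot(b_3-2tb_2)=6v\cdot(b_3-b_2^2).$$
This proves the second formula. For the first, take $\ell=o$ in lemma \ref{reading}. Then $K(0)=4|\im b_2|^2$ and
$$-u=s'/s=2t+(6\re b_3+4|\im b_2|^2-4t^2)z+\dots$$
Hence $S(0)=6(\re b_3-t^2+|\im b_2|^2)$.
\end{proof}

\section{The Schwarz lemma}

In this section $\Phi$ is admissible and $n_1,n_2,n_3$ is any frame on $\cc^+$. We enlarge $V$ to the space $V\oplus\rr^3$, of signature $(8,1)$, and let $e_1,e_2,e_3$ be the standard basis of $\rr^3$. Put
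$$\nu_j=n_j+\iota e_j,\qquad W_0=\operatorname{span}(\nu_1,\nu_2,\nu_3),\qquad W=\cc\Phi\oplus W_0 .$$
For each $z$, the space $W$ is totally isotropic and of dimension $4$.

\begin{prop}
For every $z\in\cc^+$ the Hermitian form is positive definite on $W$.
\end{prop}

\begin{proof}
Otherwise, by lemma \ref{lorentz}, $W$ contains a real null vector $\ell+e\neq0$, with $\ell\in V$ and $e\in\rr^3$. Since $\la\ell,\ell\ra=-|e|^2$, the vector $\ell$ is causal. It is a combination of $\Phi$ and the $n_j$, so it is orthogonal to $\Phi$ and $\Phi'$. This contradicts admissibility.
\end{proof}

We write $\|\cdot\|$ for the resulting norm on $W$. For $a\in\cc^3$ we put $\nu_a=\sum a_j\nu_j$, and we define
$$\varphi=\|\Phi\|,\qquad\delta=\operatorname{dist}(\Phi,W_0),\qquad\|\sigma\|_*=\sup_{a\neq0}\frac{|\sum a_j\sigma_j|}{\|\nu_a\|}.$$
Let $H_0$ and $H_1=\delta^2H_0$ be the Hermitian Gram determinants of $(\nu_1,\nu_2,\nu_3)$ and $(\Phi,\nu_1,\nu_2,\nu_3)$.

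The space $W\oplus\overline W$ is the complexification of a positive definite real space of dimension $8$. Its orthogonal complement contains a unique point $p(z)$ of hyperbolic $8$-space, viewed as one sheet of the hyperboloid $\la p,p\ra=-1$. The map $p$ is smooth, and the bilinear orthogonal complement of $W$ is $W\oplus\cc p$. Since $\Phi'$ belongs to this complement and has square $1$,
\begin{equation}\label{horizontal}
\Phi'\in\pm\iota p+W,\qquad\nu_j'=\sigma_j\Phi\in W .
\end{equation}

\begin{theorem}[Schwarz Lemma]\label{schwarz}
On $\cc^+$ we have
\begin{equation}\label{curvature}
\partial\bar\partial\log H_1=-\delta^{-2},\qquad\Delta\log\delta=-2\delta^{-2}-2\delta^2\|\sigma\|_*^2,
\end{equation}
and
\begin{equation}\label{lower}
\varphi\geq\delta\geq\sqrt2\,y .
\end{equation}
The map $p$ is a conformal minimal immersion and does not increase hyperbolic distances.
\end{theorem}

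\begin{proof}
We apply (\ref{plucker}) in the exterior powers. Let $\nu=\nu_1\wedge\nu_2\wedge\nu_3$. By (\ref{horizontal}), $(\Phi\wedge\nu)'_\perp=\pm\iota\,p\wedge\nu$, whose Hermitian square is $-H_0$. This gives the first identity. Computing $\nu'_\perp$ in a basis of $W_0$ which is Hermitian orthonormal at the given point, we get $\partial\bar\partial\log H_0=\delta^2\|\sigma\|_*^2$. The second identity follows by subtraction. It shows that $\mu=\sqrt2/\delta$ satisfies $\Delta\log\mu\geq\mu^2$, so Ahlfors' lemma gives (\ref{lower}).

Let $v$ be a holomorphic section of $W$. Differentiating $\la v,p\ra=0$ and $\la p,p\ra=-1$, we find
$$\bar\partial p\in W,\qquad(v,\bar\partial p)=-\la v',p\ra .$$
In particular $\bar\partial p$ is isotropic, so $p$ is conformal. By (\ref{horizontal}), $\bar\partial p$ is Hermitian orthogonal to $W_0$ and $|(\Phi,\bar\partial p)|=1$. Thus $\|\bar\partial p\|=1/\delta$, and the metric induced by $p$ is $\mu|dz|\leq|dz|/y$. Finally, $\partial\bar\partial p$ is real and lies in $W\oplus\cc p$. It is therefore a multiple of $p$, which means that $p$ is minimal.
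\end{proof}

By (\ref{euclid}), for the curve of proposition \ref{associated} the theorem gives
\begin{equation}\label{pick}
y\,|E'\cdot E'|^{1/2}\leq|\im E|\qquad\text{on }\cc^+ .
\end{equation}

We also need to know how the normal directions move. Put
$$\beta=\frac{(\Phi',\Phi)}{\varphi^2}=\partial\log\varphi^2,\qquad T=\Phi'-\beta\Phi,\qquad\tau=(T,T),$$
$$\theta(a)=\sum a_j\theta_j=\frac{(\nu_a,\Phi)}{\varphi^2},\qquad h(a)=\|\nu_a-\theta(a)\Phi\|^2 .$$
Then $h$ is a positive definite Hermitian form on $\cc^3$, depending on $z$. We denote by $|\theta|_h$ the norm of the functional $\theta$ with respect to $h$, and we put $G=-\log\det h$. The functions $\varphi,\beta,\tau$ do not depend on the frame.

\begin{lem}\label{normal}
The following hold on $\cc^+$.
\begin{itemize}
\item[\textnormal{i)}] $-1\leq\tau<1$ and $\bar\partial\beta=\tau/\varphi^2$.
\item[\textnormal{ii)}] $|\theta|_h^2=\delta^{-2}-\varphi^{-2}\leq1/(2y^2)$.
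\item[\textnormal{iii)}] $|\nabla\log h(a)|\leq2\sqrt2\,|\theta|_h\leq2/y$ for all $a\neq0$.
\item[\textnormal{iv)}] $|\nabla G|\leq6/y$ and $\Delta G\geq4|\theta|_h^2$.
\item[\textnormal{v)}] Given $z_0\in\cc^+$, the frame can be chosen so that $h(a)\leq2|a|^2$ at $z_0$.
\item[\textnormal{vi)}] $\sigma_j=\partial\theta_j+\beta\theta_j$ and $S=-\partial\beta-\frac12\beta^2+\frac12\sum\theta_j^2$, where $|\sum\theta_j^2|\leq3/y^2$.
\end{itemize}
\end{lem}

\begin{proof}
i) The formula for $\bar\partial\beta$ is (\ref{plucker}). Write $T=\pm\iota p+T_0$ with $T_0\in W$. Then $\tau=\|T_0\|^2-1\geq-1$. Since $\la T,T\ra=1$ and $\la T,\Phi\ra=\la T,\bar\Phi\ra=0$, the vectors $\re\Phi$, $\im\Phi$, $\re T$, $\im T$ are mutually orthogonal. Their squares are $\varphi^2/2$, $\varphi^2/2$, $(\tau+1)/2$ and $(\tau-1)/2$. By admissibility and lemma \ref{lorentz} their span is not positive semidefinite. Hence $\tau<1$, and $\|T_0\|<\sqrt2$.

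ii) The functional on $W$ which equals $1$ on $\Phi$ and $0$ on $W_0$ has norm $1/\delta$. Its restriction to $\cc\Phi$ has norm $1/\varphi$, and its restriction to the orthogonal complement of $\Phi$ has norm $|\theta|_h$. The inequality follows from (\ref{lower}).

iii) Let $v=\nu_a-\theta(a)\Phi$, so that $(v,\Phi)=0$. Modulo $\Phi$ we have $\bar\partial v=0$ and $\partial v=-\theta(a)T$. Therefore $\partial h(a)=-\theta(a)(T_0,v)$, which has modulus at most $\sqrt2\,|\theta|_h\,h(a)$.

iv) The first bound follows from iii) by taking a trace. Since $\det h=H_1/\varphi^2$, we have $\partial\bar\partial G=\delta^{-2}+\tau\varphi^{-2}\geq|\theta|_h^2$.

v) We work at $z_0$. The real subspace of $V$ orthogonal to $\Phi$ has signature $(3,1)$, and it contains the timelike vector $\im T$. Choose an orthonormal basis $v_0,\dots,v_3$ of it, with $\la v_0,v_0\ra=-1$, such that $T=r_1v_1+\iota r_0v_0$ with $r_0,r_1$ real. Then $r_0^2+r_1^2=1$. The map $n\mapsto n-(n,\Phi)\Phi/\varphi^2$ is a bilinear isometry of the normal space onto the bilinear orthogonal complement of $\Phi,\bar\Phi,T$. Choose the frame which corresponds to the orthonormal basis
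$$r_0v_1-\iota r_1v_0,\quad v_2,\quad v_3 .$$
Then $h$ is diagonal, with entries $1+r_0^2-r_1^2$, $2$ and $2$.

vi) To obtain the two identities at $z_0$, apply lemma \ref{reading} with $\ell=\overline{\Phi(z_0)}$. The second identity shows that $\sum\theta_j^2$ does not depend on the frame, so the bound follows from ii) and v).
\end{proof}

\begin{lem}\label{boundary}
The functions $\varphi^2$, $\delta^2$ and $G$ extend real analytically across $\Gamma$. Near $\Gamma$, both $\varphi^2$ and $\delta^2$ have the form
$$2y^2\left(1+\tfrac23S(x)y^2+O(y^4)\right),$$
and $G=\gamma+O(y^4)$, where $\gamma$ is constant on each component of $\Gamma$. In particular $S\geq0$ on $\Gamma$.
\end{lem}

\begin{proof}
We have $\varphi^2=2\la\im\Phi,\im\Phi\ra$ and $\im\Phi(z)=y\Phi'(x)-y^3\Phi'''(x)/6+O(y^5)$. This gives the expansion of $\varphi^2$, and $S\geq0$ then follows from (\ref{lower}).

The frame continues analytically across any given component of $\Gamma$. Expanding $\Phi(\bar z)$ about $z$, we get $(n_j,\Phi)=\la n_j(z),\Phi(\bar z)\ra=O(y^3)$. Near the component, the fields $m_k(z)=\overline{n_k(\bar z)}$ also form a frame. Since $m_k'$ is a multiple of $\Phi$, integration from $z$ to $\bar z$ gives
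$$(n_j,n_k)=\la n_j(z),m_k(\bar z)\ra=\la n_j,m_k\ra+O(y^4).$$
The matrix $\la n_j,m_k\ra$ is constant, and it is positive definite, as one sees on $\Gamma$. Hence the matrices of $h$ and of $(\nu_j,\nu_k)$ equal the same positive definite constant matrix up to $O(y^4)$. The claims for $G$ and for $\delta^2=\varphi^2\det h/H_0$ follow.
\end{proof}

\section{Growth of the invariants}

For an admissible curve we put
$$\Psi=\log\frac{\varphi}{\sqrt2\,y}\geq0,\qquad P=1+\Psi .$$
We denote by $D(z)$ the Euclidean disc of centre $z\in\cc^+$ and radius $y/2$. In this section and the next, $C$ stands for positive absolute constants.

\begin{lem}\label{harnack}
On $\cc^+$ we have $|\beta|\leq CP/y$ and
$$P(z_2)\leq Ce^{\rho(z_1,z_2)}P(z_1).$$
\end{lem}

\begin{proof}
By lemma \ref{normal} i) and (\ref{lower}),
$$y^2\Delta P=1+2\tau y^2/\varphi^2\in[0,2].$$
On $D(z)$, the function $P$ therefore differs from a positive harmonic function by a term which is bounded by $C$ and has gradient at most $C/y$ at $z$. Hence $|\nabla P|\leq CP/y$. This proves the bound for $|\beta|=|\nabla\log\varphi|$, as well as the second inequality when $d=\rho(z_1,z_2)\leq1$.

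Let $d>1$ and $r=\rho(\cdot,z_2)$. Choose an absolute constant $C_1$ such that $P\geq P(z_2)/C_1$ where $r=1$. On the annulus $1\leq r\leq d+1$ consider
$$v=\frac{P(z_2)}{C_1}\int_r^{d+1}\frac{dt}{\sinh t}-2(d+1-r).$$
The integral is harmonic and smaller than $1$. Thus $v\leq P$ on both boundary circles, and $y^2\Delta v=2\coth r\geq y^2\Delta P$. By the maximum principle,
$$P(z_1)\geq v(z_1)\geq P(z_2)e^{-d}/C-2 .$$
Since $P\geq1$, the proof is complete.
\end{proof}

For a unit timelike vector $t$, the formula $|v|_t^2=(v,v)+2|\la v,t\ra|^2$ defines a positive definite norm. If $t$ and $t'$ are at hyperbolic distance $d$, then $|v|_t\leq e^d|v|_{t'}$, because the boost taking one to the other has operator norm $e^d$.

\begin{prop}\label{growth}
Let $\Phi$ be admissible, and put $M=P(\iota)$ and $X=(1+|z|^2)/|y|$. For $y\neq0$,
$$|S|\leq CM^2X^2/y^2,\qquad|\la\sigma,\sigma\ra|\leq CM^2X^2/y^4 .$$
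Moreover, there is a unit timelike vector $t\in V$ such that
$$|\Phi|_t\leq X\,(\Phi,\Phi)^{1/2},\qquad\log|\Phi|_t\leq CMX .$$
\end{prop}

\begin{proof}
By symmetry we may assume $y>0$. Since $e^{\rho(z,\iota)}\leq2\cosh\rho(z,\iota)=X$, lemma \ref{harnack} gives $P\leq CMX$.

The functions $S$ and $\sigma_j$ are holomorphic, so their values at $z$ are their averages against a smooth radial probability density supported in $D(z)$. Insert the formulas of lemma \ref{normal} vi), and integrate the terms $\partial\beta$ and $\partial\theta_j$ by parts. Using lemma \ref{harnack} we obtain $|S(z)|\leq CP(z)^2/y^2$ and, for every frame,
\begin{equation}\label{average}
|\sigma_j(z)|\leq\frac{CP(z)}{y^3}\int_{D(z)}|\theta_j|\,dA .
\end{equation}
Choose the frame given by lemma \ref{normal} v) at $z$. By parts ii) and iii) of that lemma, $|\theta_j|\leq C/y$ on $D(z)$. Hence $|\la\sigma,\sigma\ra|\leq CP^2/y^4$ at $z$.

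By theorem \ref{schwarz}, $|\Phi(z)|_{p(\iota)}\leq X|\Phi(z)|_{p(z)}=X\varphi(z)$. The component of $p(\iota)$ in $V$ has the form $rt$, with $t$ unit timelike and $r\geq1$. So $|v|_t\leq|v|_{p(\iota)}$ for $v\in V\otimes\cc$. The last estimate follows from $\log\varphi=\Psi+\log(\sqrt2\,y)$ and $y\leq X$.
\end{proof}

\section{The coefficient inequality}

In this section $\Gamma=(-1,1)$, so that $\Omega$ is simply connected. We use frames which are real on $\Gamma$.

\begin{lem}\label{compact}
Let $\Phi$ be admissible on $\Omega$.
\begin{itemize}
\item[\textnormal{i)}] If $\Psi(\iota)\leq1$, then $\la\sigma,\sigma\ra(0)\leq CS(0)$.
\item[\textnormal{ii)}] If $\Psi(\iota)=1$, then $S(0)\geq1/C$.
\end{itemize}
\end{lem}

\begin{proof}
Isometries of $V$ change neither the hypotheses nor the conclusions. We may thus suppose that the vector $t$ of proposition \ref{growth} is a fixed one. By that proposition and lemma \ref{domar}, applied to $\log^+|\Phi|_t$, the curves with $\Psi(\iota)\leq1$ are then uniformly bounded on compact subsets of $\Omega$. Since $\Phi,\Phi',\Phi''$ have Gram determinant $-1$, the real normal spaces at $0$ range in a compact set of positive definite subspaces. So the frames are uniformly bounded at $0$ and, by their differential equation, on compact subsets of $\Omega$. In particular,
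$$\sum|\sigma_j|^2\leq C\|\sigma\|_*^2\qquad\text{for }|z|\leq\tfrac12,\ y>0 .$$

Consider
$$U=\frac1{2y^2}\log\frac{\delta^2}{2y^2}.$$
The frame is real, so $\delta^2=H_1/H_0$ extends as an even function of $y$. By lemma \ref{boundary} and (\ref{lower}), $U$ is real analytic on $\Omega$, even in $y$ and non-negative, and $U(0)=S(0)/3$. From (\ref{curvature}) and (\ref{lower}),
$$\Delta(y^2U)=\frac{1-e^{-2y^2U}}{y^2}-2\delta^2\|\sigma\|_*^2\leq2U-4y^2\|\sigma\|_*^2 .$$
Consequently
$$U_{xx}+U_{yy}+\frac4yU_y\leq-\frac1C\sum|\sigma_j|^2\qquad\text{for }|z|\leq\tfrac12,\ y>0 .$$
The left-hand side is the Laplacian of the smooth function $U(x,|\eta|)$ of $(x,\eta)\in\rr\times\rr^5$. This function is non-negative and superharmonic on the ball of radius $1/2$ in $\rr^6$. The mean value inequality and Green's formula on that ball give
\begin{equation}\label{green}
\int_{|z|<1/4}\Big(U+\sum|\sigma_j|^2\Big)\,y^4\,dA\leq CU(0)\leq CS(0).
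\end{equation}
Since $\log|\sigma_j|$ is subharmonic and $\log|y|$ is integrable, Jensen's inequality gives
$$|\sigma_j(0)|^2\leq C\int_{|z|<1/4}|\sigma_j|^2y^4\,dA .$$
This proves i).

If ii) fails, there is a sequence of curves with $\Psi(\iota)=1$ and $S(0)\to0$. We may assume that the curves and their frames converge locally uniformly. The limit is a normalized curve with $\varphi^2\geq2y^2$ and $\Psi(\iota)=1$. By (\ref{green}) it has $\sigma\equiv0$. Its frame is then constant and real, so that $H_0=8$ and $H_1=8\varphi^2$. Hence the functions $U$ converge pointwise on $\cc^+$ to the function $\Psi/y^2$ of the limit curve. By (\ref{green}) and Fatou's lemma, the limit satisfies $\varphi^2=2y^2$ on a half-disc, and thus on all of $\cc^+$. This contradicts $\Psi(\iota)=1$.
\end{proof}

\begin{theorem}\label{parabola}
Every admissible curve on $\Omega$ satisfies $\la\sigma,\sigma\ra(0)\leq CS(0)$.
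\end{theorem}

\begin{proof}
By lemma \ref{compact} i) we may assume $\Psi(\iota)>1$. Lemma \ref{boundary} shows that $\Psi(\iota r)\to0$ as $r\to0$, so $\Psi(\iota r)=1$ for some $r\in(0,1)$. The curve $\Phi(rz)/r$ is admissible on $\Omega$ and satisfies the hypothesis of lemma \ref{compact} ii). Hence $r^2S(0)\geq1/C$.

On the other hand, lemma \ref{harnack} gives $M=P(\iota)\leq C/r$. By proposition \ref{growth}, $|\la\sigma,\sigma\ra|\leq CM^2/y^6$ for $|z|\leq1/2$. Lemma \ref{domar} now yields
$$\la\sigma,\sigma\ra(0)\leq CM^2\leq C/r^2\leq CS(0).$$
\end{proof}

\begin{proof}[Proof of theorem \ref{coefficient}]
The function $z=2\xi/(1+\xi^2)$ maps the unit disc conformally onto $\Omega$, and the upper half-disc onto $\cc^+$. Apply proposition \ref{associated} to $2f$ and to the inverse map $\xi(z)=z/2+z^3/8+\dots$ We obtain an admissible curve with
$$E(z)=z+z^2a_2/2+z^3(a_3+1)/4+\dots$$
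By lemma \ref{origin}, $S(0)=\frac32(1+\re A)$ and $\la\sigma,\sigma\ra(0)=\frac94|\im A|^2$. We conclude by theorem \ref{parabola}.
\end{proof}

\begin{ex}\label{sharp}
i) The Koebe function $q(1-q)^{-2}$ has a scalar stem, with $F'\neq0$ on the disc and $\im F>0$ on the upper half-disc. By lemma \ref{jacobian} it has no singular point in $B(0,1)$. Here $A=-1$.

ii) Let $\omega=1+Ni\in L_i$, with $N>0$, and let $f(q)=\sum_{n\geq1}q^n\omega^{n-1}/n!$. There are no real singular points. For $q=x+yI$ with $0<y<1$, we find
$$f'(q)c^{-1}=\eta+I\omega,\qquad\eta=\eta_1+i\eta_2=\omega\cot(\omega y).$$
If $q$ were singular, this quaternion would be orthogonal to $1$ and $I$. With $t=I\cdot i\in[-1,1]$, this means $\eta_1=Nt$ and $\eta_2t=-1$. Then $(\omega/\sin\omega y)^2=\eta^2+\omega^2$ would be real and non-positive. That is impossible, because
$$\re(\bar\omega\sin\omega y)=\sin y\cosh Ny+N\cos y\sinh Ny>0 .$$
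So $f$ has no singular point in $B(0,1)$. Since $A=-\omega^2/12$, we have $\re A\to\infty$ and $|\im A|^2/(1+\re A)\to1/3$ as $N\to\infty$.

iii) Let $f$ be the exponential (\ref{exp}). Put $v=-w_1\sin\lambda x+w_2\cos\lambda x$ and $v^*=-w_1\cos\lambda x-w_2\sin\lambda x$. These vectors are orthogonal and have length $|w_1|$. For $q=x+yI$,
$$c=\sinh(\lambda y)\,v,\qquad f'(q)=\lambda\big(\cosh(\lambda y)\,v+\sinh(\lambda y)\,Iv^*\big).$$
Thus $f'\neq0$ on $\rr$, and $f'(q)\cdot c>0$ for $y>0$. Hence $N_f=\emptyset$. If $I$ is chosen so that $Iv^*=-v$, lemma \ref{jacobian} gives
$$|\det df_q|=\lambda^2|w_1|^4e^{-2\lambda y}\sinh^2(\lambda y)/y^2,$$
which tends to $0$ as $y\to\infty$.
\end{ex}

\begin{proof}[Proof of corollary \ref{landau}]
If $f$ has no singular point in $B(0,R)$, theorem \ref{coefficient} applied to $f(Rq)/R$ gives $R^4|\im A|^2\leq C(1+R^2\re A)$. This fails for large $R$ unless $A\in[0,+\infty)$. For $A=0$ the function $q$ shows that no radius exists. For $A=N^2/12>0$ we use the exponential $\sum_{n\geq1}q^n(Ni)^{n-1}/n!$.
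\end{proof}

\section{The Jacobian theorem}

In this section $\Gamma=\rr\setminus[-2,2]$, so that $\Omega$ is a punctured neighbourhood of $\infty$. Constants may now depend on the curve.

\begin{prop}\label{infinity}
Let $\Phi$ be admissible on $\Omega$. Then $S$ and $\la\sigma,\sigma\ra$ are holomorphic at $\infty$, and
$$\log^+|\Phi|_t=O(|z|),\qquad\la\sigma,\sigma\ra=O(|z|^{-3}).$$
\end{prop}

\begin{proof}
For $|z|\geq3$, proposition \ref{growth} gives
$$|S|\leq C\Big(\frac{|z|}{|y|}\Big)^4,\qquad|\la\sigma,\sigma\ra|\leq\frac C{|z|^2}\Big(\frac{|z|}{|y|}\Big)^6,\qquad\log^+|\Phi|_t\leq C|z|\,\frac{|z|}{|y|}.$$
Lemma \ref{domar}, applied on the discs $|z-z_0|\leq|z_0|/2$ with $|z_0|\geq6$, removes the powers of $|z|/|y|$. It remains to improve the decay of $\la\sigma,\sigma\ra$.

Fix a frame on $\cc^+$, and extend $G$ to $\Omega$ as an even function of $y$. By lemmas \ref{normal} iv) and \ref{boundary}, $G$ is of class $C^2$, subharmonic, and constant on each of the two half-lines of $\Gamma$. Moreover $|G|\leq C+6\log X\leq CX^{1/2}$, so lemma \ref{domar} gives $G\leq C|z|^{1/2}$ near $\infty$. By the Phragm\'en--Lindel\"of principle in each half-plane, $G$ is bounded above near $\infty$. It therefore extends subharmonically to $\infty$. A half-line is not thin at $\infty$, so both constants equal $G(\infty)$.

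In the coordinate $1/z$, the function $G-G(\infty)$ is thus subharmonic and bounded above on a disc centred at $0$, and it vanishes on the real diameter. The maximum principle on the two half-discs gives $G-G(\infty)\leq C/|z|$. By Jensen's formula, the Riesz mass of $G$ in $|z|>r$ is $O(1/r)$. Lemma \ref{normal} iv) then gives
\begin{equation}\label{mass}
\int_{|z|>r,\ y>0}|\theta|_h^2\,dA\leq C/r\qquad(r\geq3).
\end{equation}

By the Cauchy--Schwarz inequality on dyadic annuli, $|\theta|_h/|z|$ is integrable on $\{|z|>3,\ y>0\}$. Hence $|\theta|_h$ is integrable near $\infty$ along some ray from $0$ in $\cc^+$. By lemma \ref{normal} iii), $h$ is uniformly bounded on the discs $D(z)$ as $z\to\infty$ along this ray. On the ray, $y$ is comparable to $|z|$ and $P\leq C|z|$. Therefore (\ref{average}) and (\ref{mass}) give $\sigma_j=O(|z|^{-3/2})$ there. Since $\la\sigma,\sigma\ra$ is holomorphic at $\infty$, it is $O(|z|^{-3})$ in all directions.
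\end{proof}

\begin{lem}\label{pole}
If $\Phi$ is admissible on $\Omega$ and $S=O(|z|^{-2})$, then $\Phi$ is meromorphic at $\infty$.
\end{lem}

\begin{proof}
Let $z_0=x_0+\iota y_0\in\cc^+$, with $|z_0|\geq6$. By lemma \ref{normal} i) and vi), both $\partial\beta+\beta^2/2$ and $\bar\partial\beta$ are bounded by $C/y_0^2$ on $D(z_0)$. Where $\beta\neq0$, the function $g=1/\beta$ thus satisfies
$$|\partial g-\tfrac12|+|\bar\partial g|\leq C|g|^2/y_0^2 .$$
So there is $\varepsilon\in(0,1/16)$, independent of $z_0$, such that $\big|\nabla|g|\big|\geq1/4$ wherever $|g|\leq\varepsilon y_0$.

Suppose that $|g(z_0)|\leq\varepsilon y_0$, and set $|g|=+\infty$ where $\beta=0$. The minimum of $|g(z)|+|z-z_0|/8$ on $\overline{D(z_0)}$ is attained at an interior point where $0<|g|\leq\varepsilon y_0$. At that point $\big|\nabla|g|\big|\leq1/8$, a contradiction.

Hence $|\nabla\log\varphi|=|\beta|\leq C/y$ for $|z|\geq6$. Integrating from $6\iota$ along the imaginary axis, and then along a circle centred at $0$, we get $\varphi\leq CX^m$ for some $m>0$. By proposition \ref{growth} and lemma \ref{domar}, $\Phi$ has polynomial growth.
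\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Example \ref{sharp} iii) shows that iii) implies ii), the affine case being obvious. Clearly ii) implies i).

Assume i). After a real dilation of the variable, $N_f\subset B(0,1)$. The function $z=\xi+1/\xi$ maps $\{|\xi|>1\}$ conformally onto $\Omega$. Let $\Phi=\widehat E/s$ be the admissible curve given by proposition \ref{associated} for the inverse map $\xi(z)$.

We use lemma \ref{reading} with $\ell=o$. The function $k=1/s$ has no zeros in $\Omega$, and $\log|k|\leq C|z|$ near $\infty$ by proposition \ref{infinity}. By the Borel--Carath\'eodory inequality,
$$k=z^me^{u_0z}k_0(z),\qquad u=u_0+m/z+O(|z|^{-2}),$$
where $m$ is an integer and $k_0$ is holomorphic and non-zero at $\infty$. The constant $u_0$ is real, because $k$ is real on $\Gamma$. It follows that $K=2S+2u'+u^2$ is holomorphic at $\infty$. Using a real frame near any point of $\Gamma$, we see that $K\geq0$ on $\Gamma$. There are two cases.

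\smallskip
\emph{First case: $K(\infty)=0$.} Since $K\geq0$ on both half-lines, $K=O(|z|^{-2})$. Also $S(\infty)=-u_0^2/2$, while $S\geq0$ on $\Gamma$ by lemma \ref{boundary}. Hence $u_0=0$ and $S=O(|z|^{-2})$. By lemma \ref{pole}, $\widehat E=\Phi/k$ is meromorphic at $\infty$, so $f$ is a polynomial. It is not constant, because $N_f$ is bounded.

Let $n\geq1$ be its degree. As $r\to+\infty$, $r^{-n}E(rz)\to z^na_n$ locally uniformly on $\cc^+$. In the limit, (\ref{pick}) becomes $ny|z|^{n-1}\leq|\im z^n|$. If $n\geq2$ this fails at $z=e^{\iota\pi/n}$. Thus $f$ is affine.

\smallskip
\emph{Second case: $K(\infty)>0$.} Take a frame which is real on $(2,+\infty)$. On this half-line, lemma \ref{reading} and proposition \ref{infinity} give
$$|\tfrac12K'+uK|=\Big|\sum\sigma_j\kappa_j\Big|\leq\big(K\la\sigma,\sigma\ra\big)^{1/2}=O(x^{-3/2}).$$
Since $K'=O(x^{-2})$, we conclude that $u_0=m=0$. So $s$ has a finite non-zero limit at $\infty$. As $\xi'(z)\to1$, the entire function $F'\cdot F'$ also has a finite non-zero limit at $\infty$. It is therefore a positive constant $s_0^2$.

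Now $\widehat F/s_0$ is a normalized curve on the whole $\xi$-plane. For this curve $u=0$, and $\la\sigma,\sigma\ra$ and $K=2S$ are entire. By (\ref{weights}), the first tends to $0$ at $\infty$ and the second tends to a positive number $\lambda^2$. By Liouville's theorem, $\la\sigma,\sigma\ra\equiv0$ and $2S\equiv\lambda^2$. On $\rr$ the vector $\sigma$ lies in a positive definite real space, so $\sigma\equiv0$. Equation (\ref{invariants}) now gives $F'''+\lambda^2F'=0$, that is,
$$F(\xi)=w_0+\cos(\lambda\xi)\,w_1+\sin(\lambda\xi)\,w_2,\qquad w_j\in\hh .$$
Finally, $|F'|=s_0$ on $\rr$ forces $|w_1|=|w_2|\neq0$ and $w_1\cdot w_2=0$. Thus $f$ is an exponential.
\end{proof}

\begin{proof}[Proof of corollary \ref{constant}]
By theorem \ref{main}, the function is affine or an exponential. The computation of the Jacobian in example \ref{sharp} iii) excludes the exponentials.
\end{proof}

\end{document}
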